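\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\calB}{\mathcal B}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title{Tangents to Affine Schubert Varieties via Matrices of Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kuttler and Lakshmibai on the tangent
spaces of affine Schubert varieties consisting of one string. The proof is
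linear algebra over a power series ring and is valid in every characteristic.
The singular loci of these varieties follow by counting dimensions. We also
reprove the two theorems of the same authors which attach singular points to
imaginary and real patterns.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert varieties in the affine Grassmannian of $\SL_n$ are varieties of
lattices. Their singularities are best understood in the spherical case, that
is, when the variety is stable under a maximal parahoric subgroup (see
\cite{EM,MOV,PZ} for singular loci and \cite{KPZ,BHY} for tangent spaces).
Kuttler and Lakshmibai \cite{KL} went beyond this case by placing each affine
Schubert variety inside a classical one. In this note we give direct proofs of
their Theorems A, B and C.

Let $K$ be an algebraically closed field of any characteristic, let $A=K[[t]]$
and $F=K((t))$, and let $n\ge2$. A \emph{lattice} is a free $A$-submodule of
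$F^n$ of rank $n$. Extend the standard basis of $F^n$ to a family
$(e_p)_{p\in\mathbb Z}$ by $e_{p+n}=te_p$. Let $E_r$ be the lattice with basis
$e_r,\dots,e_{r+n-1}$, and let $\calB\subset\SL_n(F)$ be the common stabilizer
of the $E_r$. Fix $s\ge1$, and put $d=sn$ and $V=E_1/E_{dn+1}$. We regard the
points of the Grassmannian $G(d,V)$ as subspaces of $F^n$ between $E_{dn+1}$
and $E_1$.

Let $w\in G(d,V)$ be a \emph{coordinate lattice}, that is, one generated by
some of the $e_p$. It defines an affine and a classical Schubert variety,
\[
X(w)=\overline{\calB w}\ \subset\ Y(w)=\overline{\mathfrak B w},
\]
where $\mathfrak B\subset\GL(V)$ is the lower triangular group. All varieties
are reduced. We identify $w$ with the sequence $w_1<w_2<\cdots$ of those $p$
for which $e_p\in w$. Its \emph{critical index} is the least $c\ge0$ such that
$w_k=d(n-1)+k$ for all $k>c$. One says that $w$ \emph{consists of one string}
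if $w_1,\dots,w_c$ are congruent modulo $n$. An example is
$w^s=E_{dn+1}+Ae_1$. (Multiplication by $t^{-s(n-1)}$ carries $X(w^s)$ to the
variety $X(w_0^s)$ in the introduction of \cite{KL}.)

A tangent vector to $G(d,V)$ at $L$ may be viewed as a $K$-linear map
$L\to F^n/L$. For a matrix $\xi\in\fgl_n(F)$ we denote the induced map
$L\to F^n/L$ by $\bar\xi$. The main theorem is the following.

\begin{thmABC}\label{A}
If $w$ consists of one string, then at every point $L\in X(w)$
\[
T_LX(w)=T_LX(w^s)\cap T_LY(w)
=\{\bar\xi\mid \xi\in\fsl_n(F)\}\cap T_LY(w).
\]
\end{thmABC}

In characteristic zero this is \cite[Theorem A and Theorem 6.9]{KL}. The last
space is the subspace of $T_LY(w)^{1+t}$ cut out by the ``trace relations'' of
that paper. Indeed, the tangents fixed by $1+t$ are those of the form
$\bar\xi$, and the relations say that $\tr\xi$ has no polar part.

For arbitrary $w$, put $f_p=e_{p+dn}$ and define integers $l_p$ by
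$w\cap Ff_p=At^{-l_p}f_p$. Thus $l_{p+n}=l_p+1$, and $w$ is determined by one
$l_p$ from each residue class of indices. When we alter some of the $l_p$, the
residue classes not mentioned are left unchanged. An \emph{imaginary pattern}
is a pair $P=(i,j)$ with $1\le i\le n$, $i<j$ and $l_i>l_j+1$. The lattice
$w_P$ has the values $l_i-1$ and $l_j+1$ at $i$ and $j$.

\begin{thmABC}\label{B}
For every imaginary pattern $P$, the variety $X(w)$ contains $w_P$ and is
singular there.
\end{thmABC}

Now let $P=(p_1<p_2<p_3<p_4)$ with $p_3<p_1+n$ and $p_4<p_2+n$, and write
$\lambda_a=l_{p_a}$. The two kinds of \emph{real pattern}, and the values of
$w_P$ at $p_1,\dots,p_4$, are as follows:
\[
\begin{array}{lll}
\text{first kind:}&\lambda_1\ge\lambda_3>\lambda_2\ge\lambda_4,&
(\lambda_2,\lambda_4,\lambda_1,\lambda_3);\\
\text{second kind:}&\lambda_2>\lambda_1\ge\lambda_4>\lambda_3,&
(\lambda_3,\lambda_4,\lambda_1,\lambda_2)\text{ or }
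(\lambda_3,\lambda_1,\lambda_4,\lambda_2).
\end{array}
\]
The two choices in the second line occur in Sections 1 and 5 of \cite{KL},
respectively, and we allow either. The $p_a$ are distinct modulo $n$, since
$\lambda_4\le\lambda_1$ excludes $p_4=p_1+n$.

\begin{thmABC}\label{C}
For every real pattern $P$, the variety $X(w)$ contains $w_P$ and is singular
there.
\end{thmABC}

The only earlier proof of Theorem~\ref{A} known to us is that of \cite{KL}. It
treats real and imaginary torus weights separately. It uses the description of
classical tangent spaces by reflections, a computation with Pl\"ucker
coordinates, and a case analysis in the Bruhat order for each kind of weight.
We replace these steps by two observations. First, $X(w)$ is a union of
varieties of the form ``all lattices containing a given one''. Second, the
tangent spaces of the latter are spanned by traceless matrices $\xi$ of rank
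one, and such a matrix is tangent to the curve $z\mapsto(1+z\xi)L$. Neither
weights nor the Bruhat order enter the proof, and no result of \cite{KL} is
assumed anywhere in this note.

\begin{rem}
Several ingredients have earlier sources. Section~\ref{sec:tangents} concerns
spherical varieties, and its conclusions should be regarded as known. Tangent
spaces of many spherical varieties are shown to be spanned by smooth curves in
\cite{KPZ}; for upper bounds by lattice inclusions see also \cite{BHY}.
Exponentials of minimal nilpotent elements appear in \cite{MOV}. What we
believe to be new in the proof of Theorem~\ref{A} is the reduction to this case
in Section~\ref{sec:string}.

Our proof of Theorem~\ref{B} is the argument of \cite[Lemmas 4.6 and 4.18]{KL}
written with $2\times2$ matrices; the same conjugation is used in \cite{PZ}.
For Theorem~\ref{C} we replace the counting of reflections by passage to the
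fixed points of a subtorus. This explanation of patterns is due to
Bergeron--Sottile \cite{BS} and Billey--Braden \cite{BB}; for patterns in affine
flag varieties see \cite{BC}. A comparison with a finite flag variety is
sketched in \cite[Remark 5.8]{KL} for patterns of the first kind with
$p_4<p_1+n$. Our choice of subtorus treats all real patterns at once.
\end{rem}

Section~\ref{sec:prelim} lists the standard facts we need.
Section~\ref{sec:tangents} describes tangents by matrices.
Theorems~\ref{B} and~\ref{C} are proved in Section~\ref{sec:patterns}.
Section~\ref{sec:string}, which is independent of Section~\ref{sec:patterns},
contains the proof of Theorem~\ref{A} and the resulting singular loci.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}

Let $E\subset L$ be lattices. By the theorem on elementary divisors, $L$ has a
basis $y_1,\dots,y_n$ such that $t^{a_1}y_1,\dots,t^{a_n}y_n$ is a basis of
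$E$. We call such a basis \emph{adapted}. Then $\dim L/E=\sum a_i$, and
$a(L/E):=\max a_i$ is the least $a\ge0$ with $t^aL\subset E$. Whenever a basis
$y_1,\dots,y_n$ has been chosen, $N_{ij}$ denotes the matrix unit sending $y_j$
to $y_i$.

A lattice $L\supset E_{dn+1}$ with $\dim L/E_{dn+1}=d$ lies in
$t^{-d}E_{dn+1}=E_1$, so it is a point of $G(d,V)$. For a lattice
$E\supset E_{dn+1}$ we define the closed subvariety
\[
Q(E)=\{L\in G(d,V)\mid L\text{ is a lattice and }L\supset E\}.
\]

Let $R=K[\epsilon]/(\epsilon^2)$. A vector $\phi$ in
$T_LG(d,V)=\operatorname{Hom}_K(L/E_{dn+1},E_1/L)$ corresponds to the
$R$-valued point
\[
L_\phi=\{y+\epsilon y'\mid y\in L,\ y'+L=\phi(y)\}.
\]
In particular, if all points of a subvariety contain $E$, then all its tangent
vectors vanish on $E$.

\subsection{Cells and fixed points}

The following three facts are not used for Theorem~\ref{A}.

\begin{enumerate}
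\item[(F1)] For $p\not\equiv h\pmod n$, let $\xi_{ph}\in\fsl_n(F)$ send $e_h$
to $e_p$ and kill the $e_q$ with $q\not\equiv h$. The open cell $\calB w$ of
$X(w)$ is smooth, and its tangent space at $w$ has as a basis the
$\bar\xi_{ph}$ with $e_h\in w\setminus tw$, $p>h$ and $e_p\notin w$. This is
the parametrization of a Bruhat cell by root subgroups \cite{Ku}.
\item[(F2)] Let a torus $S$ act on a variety $X$, and let $Z$ be an irreducible
component of $X^S$. If $x\in Z$ is a smooth point of $X$, then $Z$ is smooth at
$x$ and $T_xZ=(T_xX)^S$. This is the smoothness of fixed loci \cite{Iv},
applied to the smooth locus of $X$.
\item[(F3)] For coordinate lattices $x,w$, we have $x\in X(w)$ if and only if
$x_k\ge w_k$ for all $k$ \cite{BjB,La}. We use this only in
Corollary~\ref{cor:phi}.
\end{enumerate}

\section{Tangents and matrices}\label{sec:tangents}

\subsection{The trace}

\begin{lem}\label{lem:trace}
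Let $X\subset G(d,V)$ be a subvariety whose points are lattices. Then every
$\phi\in T_LX$ equals $\bar\xi$ for some $\xi\in\fsl_n(F)$.
\end{lem}

\begin{proof}
Each fibre of the tautological bundle on $X$ is stable under $t$, which acts on
it nilpotently. As $X$ is reduced, the bundle itself is $t$-stable, and the
characteristic polynomial of $t$ on it is the $d$-th power of the variable.
Both properties pass to its pullback $M=L_\phi/(R\otimes E_{dn+1})$, a free
$R$-module of rank $d$.

Stability means that $\phi$ is $A$-linear. Since $L$ is free, $\phi=\bar\xi$
for some $\xi\in\fgl_n(F)$, and then $L_\phi=(1+\epsilon\xi)(R\otimes L)$. Let
$\tau$ be the matrix of $t$ in an $R$-basis of $M$. The $R[[t]]$-module $M$ has
two presentations by square matrices,
\[
M\cong\operatorname{coker}(t-\tau),\qquad
M\cong(R\otimes L)/(1-\epsilon\xi)(R\otimes E_{dn+1}).
\]
Up to units, their determinants are $t^d$ and $t^d(1-\epsilon\tr\xi)$. Both
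generate the zeroth Fitting ideal of $M$, so $\tr\xi\in A$. Now subtract from
$\xi$ an endomorphism of $L$ with the same trace. This does not change
$\bar\xi$.
\end{proof}

\subsection{Nilpotent matrices and curves}

For $L\in Q(E)$ put
\[
\fs(E,L)=\{\xi\in\fsl_n(F)\mid \xi E\subset L\}.
\]

\begin{lem}\label{lem:curve}
If $\xi\in\fs(E,L)$ is nilpotent, then $z\mapsto L_z=(1-z\xi)^{-1}L$ is a
morphism $\mathbb A^1\to Q(E)$ with tangent $\bar\xi$ at $L_0=L$.
\end{lem}

\begin{proof}
We have $(1-z\xi)E\subset L$ and $\det(1-z\xi)=1$. Hence $L_z\supset E$ and
$\dim L_z/E=\dim L/E$, so $L_z\in Q(E)$. The spaces $L_z/E$ are the kernels of
the family of maps $1-z\xi\colon E_1/E\to F^n/L$, which has constant rank. They
therefore define a morphism, and setting $z=\epsilon$ gives its tangent.
\end{proof}

\begin{prop}\label{prop:Q}
The space $\fs(E,L)$ is spanned over $K$ by its elements of rank one. Moreover,
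\[
T_LQ(E)=\{\bar\xi\mid\xi\in\fs(E,L)\},\qquad
\dim T_LQ(E)=n\dim(L/E)-a(L/E).
\]
\end{prop}

\begin{proof}
Take an adapted basis with $a_n$ maximal. The condition $\xi E\subset L$ says
that, for each $j$, the $j$-th column of $\xi$ has entries in $t^{-a_j}A$. Let
$\xi\in\fs(E,L)$ have diagonal entries $g_1,\dots,g_n$. The matrices
\[
g_j\,(N_{jj}+N_{nj}-N_{jn}-N_{nn}),\qquad j<n,
\]
lie in $\fs(E,L)$ and have rank at most one. Subtracting them from $\xi$ leaves
a matrix with zero diagonal, and each entry of that matrix by itself gives an
element of $\fs(E,L)$. This proves the first assertion.

A traceless matrix of rank one has square zero. So Lemma~\ref{lem:curve} shows
that $\bar\xi\in T_LQ(E)$ for all $\xi\in\fs(E,L)$. The converse follows from
Lemma~\ref{lem:trace}, since tangents to $Q(E)$ vanish on $E$. Finally,
$\bar\xi$ records the entries of $\xi$ modulo $A$. The entries off the diagonal
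contribute $(n-1)\sum a_j$ dimensions, and the diagonal contributes
$\sum_{j<n}a_j$.
\end{proof}

\section{Imaginary and real patterns}\label{sec:patterns}

\subsection{Imaginary patterns}

\begin{proof}[Proof of Theorem~\ref{B}]
Choose a basis of $x=w_P$ among the $e_p$, beginning with $y_1=t^{1-l_i}f_i$
and $y_2=t^{-1-l_j}f_j$. Then $t^{-1}y_1,ty_2,y_3,\dots,y_n$ is a basis of $w$.
The index of $y_2$ exceeds that of $y_1$ by $j-i+(l_i-l_j-2)n>0$, so
$1+AN_{21}\subset\calB$. For $z\ne0$ we have
\[
(1+zt^{-1}N_{12})\,x=(1+z^{-1}tN_{21})\,w\in\calB w,
\]
since both sides equal $(x\cap w)+K(y_2+zt^{-1}y_1)$. By Lemma~\ref{lem:curve}
with $E=x\cap w$, we get $x\in X(w)$, and $t^{-1}N_{12}$ gives a tangent to
$X(w)$ at $x$. Conjugating by $1+N_{21}\in\calB$, which fixes $x$, we obtain
the tangent given by
\[
t^{-1}(N_{12}-N_{21})+t^{-1}(N_{22}-N_{11}).
\]
Let $T\subset\SL_n(K)$ be the diagonal torus. The second summand is the
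$T$-invariant component of this tangent, and it is nonzero. Thus
$(T_xX(w))^T\ne0$. But $X(w)^T$ consists of coordinate lattices and is finite,
so $x$ is singular by (F2).
\end{proof}

\subsection{Real patterns}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $b_a=f_{p_a}$, and let $W=\langle b_1,\dots,b_4\rangle$ be their $K$-span.
The group $H=\SL(W)$ acts $F$-linearly on $F^n$, fixing the $e_q$ in the other
residue classes. Its lower triangular subgroup $B_H$ lies in $\calB$, so
$Z=\overline{B_Hw}$ lies in $X(w)$.

Define degrees by $\deg t^kb_a=kn$, and by $\deg e_q=q-p_1$ in the other
residue classes. Let $\sigma\in S=K^*$ multiply $e_q$ by $\sigma^{\deg e_q}$.
This is a diagonal matrix composed with the substitution $t\mapsto\sigma^nt$.
Hence $S$ normalizes $\calB$, fixes $w$ and commutes with $H$. So $S$ acts on
$X(w)$, and $Z\subset X(w)^S$. Two distinct $e_q$ have the same degree only if
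both lie in $t^kW$ for some $k$. By (F1) it follows that
$(T_wX(w))^S\subset T_w(B_Hw)$. Therefore $Z$ is an irreducible component of
$X(w)^S$. By (F2), it suffices to show that $w_P$ is a singular point of $Z$.

Sending $L$ to the subspaces $W\cap t^kL$, $k\in\mathbb Z$, identifies $Hw$
with a variety of partial flags in $W$. It contains $w_P$, and $Z$ is a
Schubert variety in it. Write $W^i$ for the $i$-dimensional member of a flag.
We now meet the two singular Schubert varieties of complete flags in $K^4$
(cf.\ \cite{LS}).

For a pattern of the first kind, the flag of $w$ includes $W^2$ and is refined
by the complete flag of the ordered basis $(b_1,b_3,b_2,b_4)$. The usual rank
conditions give
\[
Z=\{W^2\cap\langle b_3,b_4\rangle\ne0\}.
\]
At $w_P$ we have $W^2=\langle b_3,b_4\rangle$. Nearby planes are graphs of
$2\times2$ matrices, and $Z$ is given by the vanishing of the determinant.

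For a pattern of the second kind, the flag of $w$ includes $W^1$ and $W^3$ and
is refined by that of $(b_2,b_1,b_4,b_3)$. Hence
\[
Z=\{W^1\subset\langle b_2,b_3,b_4\rangle,\ b_4\in W^3\}.
\]
At $w_P$ we have $W^1=\langle b_4\rangle$ and $W^3=\langle b_2,b_3,b_4\rangle$.
Nearby in $Z$ we may write $W^1=\langle b_4+\alpha b_2+\beta b_3\rangle$ and
$W^3=\ker(b_1^*+\gamma b_2^*+\delta b_3^*)$, and $W^1\subset W^3$ becomes
$\alpha\gamma+\beta\delta=0$.

In both cases $Z$ is locally the product of a three-dimensional quadric cone
and a smooth variety, with $w_P$ lying over the vertex.
\end{proof}

\section{Schubert varieties consisting of one string}\label{sec:string}

Let $w$ consist of one string with critical index $c$. If $c=0$, then $Y(w)$ is
a point and there is nothing to prove. Assume $c\ge1$, and put
\[
r=w_{c+1},\qquad E=E_r,\qquad U=E_{w_c},\qquad m=\dim U/E.
\]
Since $tw\subset w$, we have $w_{k+1}\le w_k+n$ for all $k$. Equality holds for
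$k<c$, as these entries are congruent. Thus
\[
tU\subset E\subset U,\qquad w=E+Ae_{w_1},\qquad
t^{-j}U=E_{w_{c-j}}\quad(0\le j<c).
\]

\subsection{The points of $X(w)$}

\begin{lem}\label{lem:points}
Every $L\in Y(w)$ satisfies $L\cap U\supsetneq E$, and every lattice in
$G(d,V)$ with this property lies in $X(w)$. Thus
\[
X(w)=\bigcup_{v\in U\setminus E}Q(E+Kv).
\]
\end{lem}

\begin{proof}
The condition is closed and $\mathfrak B$-invariant, and it holds at $w$. So it
holds on $Y(w)$. Conversely, let $L\in Q(E+Kv)$ with $v\in U\setminus E$.

Suppose first that $L/E$ is cyclic, say $L=E+Ay$. The kernel of $t$ on $L/E$ is
a line, spanned both by $v$ and by $t^{c-1}y$. Hence
$y\in t^{1-c}U=E_{w_1}$. Now $y'\mapsto E+Ay'$ is a morphism to $G(d,V)$ on the
open subset $t^{c-1}y'\ne0$ of $E_{w_1}/E$. It sends the dense subset
represented by $E_{w_1}\setminus E_{w_1+1}=\calB e_{w_1}$ into $\calB w$. So
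$L\in X(w)$.

In general, take an adapted basis for $E\subset L$ and write
$v\equiv\sum_{i\in J}\mu_it^{a_i-1}y_i\pmod E$ with $\mu_i\in K^*$. Renumber so
that $1\in J$ and $a_1=\min_{i\in J}a_i$, and replace $y_1$ by
$\sum_{i\in J}\mu_it^{a_i-a_1}y_i$. The basis is still adapted, and now
$v\equiv t^{a_1-1}y_1$. Define a nilpotent $\xi\in\fs(E+Kv,L)$ by
\[
\xi y_1=0,\qquad \xi(t^{a_i}y_i)=y_{i-1}\quad(i>1).
\]
Lemma~\ref{lem:curve} gives a curve $L_z$ in $Q(E+Kv)$. In
$L/(1-z\xi)E\cong L_z/E$ we have $t^{a_i}y_i=zy_{i-1}$, so for $z\ne0$ this
module is generated by $y_n$. By the cyclic case, $L_z\in X(w)$ for $z\ne0$.
Hence $L=L_0\in X(w)$.
\end{proof}

For $w=w^s$ we have $E=E_{dn+1}$ and $U=t^{-1}E$. The lemma then says that
$X(w^s)$ consists of all lattices in $G(d,V)$. In particular it contains every
$X(w)$.

\subsection{The tangent spaces}

\begin{proof}[Proof of Theorem~\ref{A}]
The first of the three spaces lies in the second, and the second lies in the
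third by Lemma~\ref{lem:trace}. So let $\xi\in\fsl_n(F)$ with
$\bar\xi\in T_LY(w)$. All points of $Y(w)$ contain $E$, so $\xi\in\fs(E,L)$. We
must show that $\bar\xi\in T_LX(w)$. By Proposition~\ref{prop:Q} and
Lemma~\ref{lem:points}, we have for every $\zeta\in\fs(E,L)$:
\begin{equation}\label{eq:key}
\text{if $\zeta v\in L$ for some $v\in(L\cap U)\setminus E$, then }
\bar\zeta\in T_LQ(E+Kv)\subset T_LX(w).
\end{equation}

\emph{Case 1: $\dim(L\cap U)/E\ge2$.} Here every element of $\fs(E,L)$ gives a
tangent to $X(w)$. By Proposition~\ref{prop:Q} it is enough to check this for
an element $\zeta$ whose image is an $F$-line $D$. Since $tU\subset E$, it
induces a $K$-linear map
\[
(L\cap U)/E\longrightarrow(D\cap t^{-1}L)/(D\cap L).
\]
The target has dimension one, so the kernel is nonzero and \eqref{eq:key}
applies.

\emph{Case 2: $L\cap U=E+Kv$.} For $L'\in Y(w)$ near $L$, the kernel of
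$U/E\to E_1/L'$ has dimension exactly one. As $Y(w)$ is reduced, these kernels
form a line bundle. Restricting a local section to the tangent $\bar\xi$, we
find $u\in U$ with $v+\epsilon u\in L_{\bar\xi}$, that is, $\xi v-u\in L$.

If $u\in L$, then \eqref{eq:key} applies to $\xi$. Otherwise $v$ and $u$ are
independent modulo $E$, so they are part of an $A$-basis of $t^{-1}E$. Let
$\eta$ send $v$ to $u$ and kill the other basis vectors. Then $\eta^2=0$,
$\eta E\subset E$ and $\eta U\subset U$. By Lemmas~\ref{lem:curve}
and~\ref{lem:points}, the curve $(1+z\eta)L$ lies in $X(w)$, so
$\bar\eta\in T_LX(w)$. Now \eqref{eq:key} applies to $\xi-\eta$, and the proof
is complete.
\end{proof}

\subsection{The singular locus}

For $c=1$, Lemma~\ref{lem:points} shows that $X(w)$ is the projective space of
lines in $U/E$. In the other cases the singular points can be read off from the
preceding proof.

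\begin{cor}\label{cor:sing}
Let $c\ge2$. Then $\dim X(w)=(n-1)(c-1)+m-1$, and $L\in X(w)$ is singular if
and only if $t^{c-2}L\subset U$.
\end{cor}

\begin{proof}
Put $N=L/(L\cap U)$, so that the condition reads $a(N)\le c-2$. In Case~2 we
have $\dim N=c-1$. We saw that evaluation at $v$ maps $T_LX(w)$ onto $(U+L)/L$,
with kernel $T_LQ(L\cap U)$. By Proposition~\ref{prop:Q},
\[
\dim T_LX(w)=n(c-1)-a(N)+m-1.
\]
The smooth point $w$ belongs to this case and has $a(N)=c-1$. This gives
$\dim X(w)$, and the criterion follows in Case~2.

In Case~1 we have $a(N)\le\dim N\le c-2$, so we must show that $L$ is singular.
Here $T_LX(w)=T_LQ(E)$, and $L/E$ is not cyclic. Since $m\le n$, we get
$\dim T_LX(w)>nc-c\ge\dim X(w)$.
\end{proof}

For $c=2$ the singular locus is therefore the Grassmannian of planes in $U/E$.
For $c>2$, let $\varphi(w)$ be the coordinate lattice with sequence
\[
w_2,\ \dots,\ w_{c-1},\ r-n,\ \max(w_c,\,r-n+1),\ r,\ r+1,\ \dots
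\]
We recover \cite[Theorem 6.11]{KL}; for $m=n$ compare also \cite{Ito}.

\begin{cor}\label{cor:phi}
For $c>2$, the singular locus of $X(w)$ equals $X(\varphi(w))$ and has
codimension two.
\end{cor}

\begin{proof}
The lattice $\varphi(w)$ belongs to $X(w)$ by Lemma~\ref{lem:points}. It is
contained in $E_{w_2}=t^{2-c}U$, so it is singular. The singular locus is
closed and is a union of $\calB$-orbits of coordinate lattices. It therefore
remains to show that every singular coordinate lattice $x$ lies in
$X(\varphi(w))$.

The Jordan blocks of $t$ on $N=x/(x\cap U)$ have sizes at most $c-2$ and total
size at most $c-1$. Hence $\dim t^jN\le c-2-j$ for $1\le j\le c-2$. This
dimension counts the $k$ with $x_k<w_{c-j}$, so $x_{c-1-j}\ge w_{c-j}$. Next,
$x/E$ is not cyclic, since otherwise $N$ would be a single block of size $c-1$.
So the kernel of $t$ on $x/E$ has dimension at least two, which means
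$x_{c-1}\ge r-n$. Finally, $x_c\ge w_c$ by Lemma~\ref{lem:points}, and
$x_c>x_{c-1}$. Now (F3) gives $x\in X(\varphi(w))$.

To find the dimension, apply (F1) to $\varphi(w)$. There are two indices $h<r$.
The index $h=w_2$ contributes $(c-2)n+m-c$ basis vectors, and the other
contributes $n-2$. The sum is $\dim X(w)-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Bergeron N., Sottile F., Schubert polynomials, the Bruhat order,
and the geometry of flag manifolds, \emph{Duke Math. J.} \textbf{95} (1998),
373--423.

\bibitem{BHY} Besson M., Hong J., Yu H., Tangent spaces of spherical Schubert
varieties and counterexamples to the reducedness conjecture, arXiv:2603.17273.

\bibitem{BB} Billey S., Braden T., Lower bounds for Kazhdan--Lusztig
polynomials from patterns, \emph{Transform. Groups} \textbf{8} (2003),
321--332.

\bibitem{BC} Billey S., Crites A., Pattern characterization of rationally
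smooth affine Schubert varieties of type $A$, arXiv:1008.5370.

\bibitem{BjB} Bj\"orner A., Brenti F., Affine permutations of type $A$,
\emph{Electron. J. Combin.} \textbf{3} (1996), no.~2, R18.

\bibitem{EM} Evens S., Mirkovi\'c I., Characteristic cycles for the loop
Grassmannian and nilpotent orbits, \emph{Duke Math. J.} \textbf{97} (1999),
109--126.

\bibitem{Ito} Ito A., A remark on some punctual Quot schemes on smooth
projective curves, arXiv:2504.01335.

\bibitem{Iv} Iversen B., A fixed point formula for action of tori on algebraic
varieties, \emph{Invent. Math.} \textbf{16} (1972), 229--236.

\bibitem{KPZ} Kisin M., Pappas G., Zhou R., Integral models of Shimura
varieties with parahoric level structure, II, arXiv:2409.03689.

\bibitem{Ku} Kumar S., Kac--Moody groups, their flag varieties and
representation theory, \emph{Progress in Mathematics}, Vol.~204, Birkh\"auser,
Boston, 2002.

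\bibitem{KL} Kuttler J., Lakshmibai V., Singularities of affine Schubert
varieties, \emph{SIGMA} \textbf{5} (2009), 048, 31 pages, arXiv:0809.2081.

\bibitem{LS} Lakshmibai V., Sandhya B., Criterion for smoothness of Schubert
varieties in $\mathrm{Sl}(n)/B$, \emph{Proc. Indian Acad. Sci. Math. Sci.}
\textbf{100} (1990), 45--52.

\bibitem{La} Lascoux A., Ordering the affine symmetric group, in Algebraic
Combinatorics and Applications (G\"o\ss weinstein, 1999), Springer, Berlin,
2001, 219--231.

\bibitem{MOV} Malkin A., Ostrik V., Vybornov M., The minimal degeneration
singularities in the affine Grassmannians, \emph{Duke Math. J.} \textbf{126}
(2005), 233--249.

\bibitem{PZ} Pappas G., Zhou R., On the smooth locus of affine Schubert
varieties, arXiv:2312.14827.

\end{thebibliography}

\end{document}
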